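# A short proof of the hitting time theorem for clique factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckel, Kaufmann, Müller and Pasch proved that the random $r$-uniform hypergraph process, stopped when it covers every vertex, embeds with high probability in the $r$-cliques of the random graph process, stopped when those cliques cover every vertex. We give a short, self-contained proof. A count of pivotal edges reduces the theorem to the fixed-density coupling of Riordan and Heckel. We then prove that coupling by a replacement argument in which triangles need no separate treatment.

## 1. Introduction

Fix integers $r>s\ge 2$. An *edge* is an $s$-subset of $[n]$, and a *graph* is a set of edges. The main case is $s=2$, and the reader may assume it throughout. A *hyperedge* is an $r$-subset of $[n]$, and a *hypergraph* is a set of hyperedges. A hypergraph *covers* if every vertex lies in one of its hyperedges.

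Let $\partial h$ be the set of edges inside an $r$-set $h$, and put $\partial H=\bigcup_{h\in H}\partial h$. The *cliques* of a graph $G$ form the hypergraph $\operatorname{cl}(G)=\{h:\partial h\subseteq G\}$. Thus $H\subseteq \operatorname{cl}(G)$ if and only if $\partial H\subseteq G$.

The random graph process adds all edges one at a time in uniformly random order. Let $G^*$ be its first graph whose cliques cover. The random hypergraph process does the same with hyperedges. Let $H^*$ be its first hypergraph that covers. We write *whp* for "with probability tending to $1$ as $n\to\infty$".

**Theorem 1** (Heckel, Kaufmann, Müller and Pasch [4]). *The two processes can be coupled so that whp $H^*\subseteq\operatorname{cl}(G^*)$.*

For $s=2$ and $r\ge3$ this is the main theorem of [4] (Theorem 1.6). For $s\ge3$ it is their Theorem 8.1. Kahn [6] proved that whp $H^*$ has a perfect matching when $r\mid n$. Theorem 1 therefore implies that whp $G^*$ has a clique factor when $r\mid n$. Kahn's theorem is not used below.

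### Previous proofs

Riordan [10] embedded a binomial random hypergraph of almost the right density in the cliques of a binomial random graph for $r\ge4$. He tests the cliques one by one and classifies the configurations on which this procedure fails. Heckel [3] handled triangles by first matching the "clean 3-cycles" of the two models and then running a conditioned version of the procedure.

The proof of Theorem 1 in [4] reopens both procedures to show that unmatched cliques avoid vertices of low degree. It then builds three further couplings. The first orders the edges using dummy edges, the second places the exceptional hyperedges inside a random set, and the third deletes that set.

Burghart, Kaufmann, Müller and Pasch [2] extended this scheme to "nice" graphs and simplified one of its counting estimates. Further fixed-density results are in [1]. I know of no proof of Theorem 1 that avoids this scheme.

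### What is new

Theorem 1 is known; the contribution is the following two arguments.

1. **The fixed-density coupling implies Theorem 1 directly** (Section 4). The law of a stopped process is a mixture of binomial laws, weighted by the number of pivotal elements. Under any successful fixed-density coupling, the weights of the two models whp satisfy the inequality we need. We never couple arrival orders, and we never look inside the fixed-density coupling.

2. **The fixed-density coupling has one short proof for all $r>s\ge2$** (Section 3). We replace independent hyperedges by cliques one at a time, sprinkling a few independent edges as we go. The only structural information required is a bound on maximum degree. No configurations are classified.

No result of [1, 2, 3, 4, 10] is assumed. We prove the fixed-density coupling only in the range of densities needed here. Our couplings come from Strassen's theorem, so they do not give the extra information about arrival orders mentioned in a remark in [4].

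Several ingredients are borrowed. Lemma 2 is Riordan's component count [10], in the form given in [2], and the use of Harris's inequality in (5) also follows [10]. Replacing variables one at a time is in the spirit of McDiarmid [9]. Formula (6) is a form of the Margulis–Russo formula [8, 12]. The pivotal weighting of the stopped hypergraph is also used, for a different purpose, in [7].

## 2. Preliminaries

Let $G(p)$ contain each edge independently with probability $p$. Let $H(\pi)$ contain each hyperedge independently with probability $\pi$. Put
$$k=\binom rs\ge r,\qquad D=\binom{n-1}{r-1},\qquad \varepsilon=n^{-1/(2k)},\qquad L=n^{1/(4kr)}.$$
In all estimates we assume that $n$ is large and that
$$0<Dp^k\le 2\log n,\qquad \pi=(1-\varepsilon)p^k. \tag{1}$$
In particular $p\le n^{-(r-1)/k+o(1)}$ and $\pi=O(n^{1-r}\log n)$. Error terms are uniform in $p$ and in the vertices, graphs and families under discussion.

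Two distinct vertices are *neighbours* in a graph $R$ if some edge of $R$ contains both. Let $\Delta(R)$ be the largest number of neighbours of a vertex. A family of graphs is *increasing* if it is closed under adding edges.

We use the method of moments for Poisson convergence and three standard tools.

* **Harris's inequality** (see [5]). In a product measure on subsets of a finite set, two decreasing events are nonnegatively correlated. An increasing and a decreasing event are nonpositively correlated.

* **Janson's inequality** (see [5]). The probability that $G(p)$ contains none of the edge sets $F_i$ is at most $\exp(-\sum_i p^{|F_i|}+\Lambda)$. Here $\Lambda$ is the sum of $p^{|F_i\cup F_j|}$ over all $i\ne j$ with $F_i\cap F_j\neq\emptyset$.

* **Strassen's theorem** [14], in finite form. Suppose that random graphs $X,Y$ on $[n]$ satisfy $\mathbb P(X\in\mathcal P)\le\mathbb P(Y\in\mathcal P)+\eta$ for every increasing family $\mathcal P$. Then they can be coupled so that $\mathbb P(X\not\subseteq Y)\le\eta$.

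The last statement is the max-flow min-cut theorem, applied to moving the mass of $X$ to that of $Y$ along inclusions. If $X$ and $Y$ are functions of other finite random objects, the coupling extends to those objects: sample them from their conditional laws given $X$ and $Y$ respectively.

We need one counting estimate and two routine consequences of it.

**Lemma 2.** *If $\Delta(R)\le 2L$, then for every vertex $v$,*
$$\sum_{h\ni v:\ 0<|\partial h\cap R|<k}p^{|\partial h\setminus R|}=o(\varepsilon).$$

*Proof.* Suppose that the graph $\partial h\cap R$ on vertex set $h$ has $m$ edges and $t$ components, where $0<m<k$. The number of edges in a component with $a$ vertices is at most
$$\binom as\le k\,\frac{a(a-1)}{r(r-1)}\le k\,\frac{a-1}{r-1}.$$
For a component containing an edge, the resulting bound is strict. If $a<r$ the last inequality is strict, and if $a=r$ we use $m<k$. Summing over components gives $(r-1)m\le k(r-t)-1$, and hence
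$$p^{k-m}\le n^{-(t-1)-1/k+o(1)}.$$

There are $O(n^{t-1}L^r)$ sets $h\ni v$ with $t$ components. Indeed, choose one vertex in each component not containing $v$, and then choose each remaining vertex as a neighbour of an earlier one. So the sum is at most $L^rn^{-1/k+o(1)}=n^{-3/(4k)+o(1)}=o(\varepsilon)$. ∎

**Lemma 3.** *With probability at least $1-n^{-2}$, we have $\Delta(\partial\operatorname{cl}(G(p)))\le L$.*

*Proof.* Fix a vertex $v$. If $R$ has a bounded number of edges, Lemma 2 gives
$$\sum_{h\ni v}p^{|\partial h\setminus R|}\le Dp^k+o(1)+O(1)\le3\log n.$$
The three terms correspond to none, some or all of $\partial h$ lying in $R$.

Let $X$ count the cliques containing $v$, and put $\ell=16kr$. Summing over one set at a time,
$$\mathbb EX^\ell=\sum_{h_1,\dots,h_\ell\ni v}p^{|\partial h_1\cup\dots\cup\partial h_\ell|}\le(3\log n)^\ell .$$
Since $L^\ell=n^4$, Markov's inequality gives $\mathbb P(rX>L)\le n^{-3}$. Take a union bound over $v$. ∎

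The next lemma is classical (see Spencer [13], Ruciński [11] and [5, Theorem 3.22]). We include its proof for completeness.

**Lemma 4.** *If $Dp^k=\log n+c$ with $c=O(1)$, then each of $H(\pi)$ and $\operatorname{cl}(G(p))$ covers with probability $\exp(-e^{-c})+o(1)$.*

*Proof.* Passing to subsequences, we may assume that $c$ converges. Fix $u\ge 1$ and a set $U$ of $u$ vertices. It meets $N=uD-O(n^{r-2})$ of the $r$-sets. Both $Np^k$ and $N\pi$ equal $u(\log n+c)+o(1)$.

The probability that no hyperedge of $H(\pi)$ meets $U$ is $(1-\pi)^N$. By the Harris and Janson inequalities, the probability that no clique of $G(p)$ meets $U$ lies between $(1-p^k)^N$ and $\exp(-Np^k+\Lambda)$. Lemma 2, applied with $R=\partial h$ for each $h$ meeting $U$, gives $\Lambda\le Np^k\cdot o(\varepsilon)=o(1)$.

Both probabilities are therefore $(1+o(1))n^{-u}e^{-uc}$. In either model, the number of uncovered vertices has $u$-th factorial moment $e^{-uc}+o(1)$. It is thus asymptotically Poisson with mean $e^{-c}$. ∎

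## 3. The coupling at fixed density

**Proposition 5.** *Under (1), $G(p)$ and $H(\pi)$ can be coupled so that whp $H(\pi)\subseteq\operatorname{cl}(G(p))$.*

The idea is as follows. Forcing an $r$-set to be a clique may create other cliques. Typically these add at most one edge to the union of the other cliques, and sprinkling compensates for the effect of a single edge.

*Proof.* By Strassen's theorem, it suffices to show that, uniformly over increasing families $\mathcal P$,
$$\mathbb P(\partial H(\pi)\in\mathcal P)\le\mathbb P(G(p)\in\mathcal P)+o(1). \tag{2}$$

**The interpolation.** List the $r$-sets as $h_1,\dots,h_M$. Take the following random graphs, all independent.

* For each $i$, let $A_i$ be $\partial h_i$ with probability $\pi$, and empty otherwise.
* For each $i$, let $S_i$ contain each edge of $\partial h_i$ independently with probability $\pi$.
* Let $G$ have the law of $G(q)$, with $q$ chosen so that $G\cup S_1\cup\dots\cup S_M$ has the law of $G(p)$.

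To find $q$, note that $\bigcup_iS_i$ is a binomial random graph of some density $\sigma\le n^{r-s}p^k$. Since $s\ge2$ and $r\le k$,
$$\sigma/p\le n^{1-s+(r-1)/k+o(1)}\le n^{-1/k+o(1)}=o(\varepsilon).$$
So we take $q=(p-\sigma)/(1-\sigma)$. Then $q\le p$ and $q=(1-o(\varepsilon))p$.

For $0\le j\le M$ define
$$R_j=\bigcup_{i\le j:\ \partial h_i\subseteq G}\partial h_i,\qquad \Gamma_j=R_j\cup\bigcup_{i\le j}S_i\cup\bigcup_{i>j}A_i .$$
Then $\Gamma_0$ has the law of $\partial H(\pi)$, and $\Gamma_M\subseteq G\cup\bigcup_i S_i$.

Call step $j$ *tame* if $\Delta(R_{j-1})\le L$ and at most one pair of vertices of $h_j$ has a common neighbour in $R_{j-1}$. We will prove that
$$\mathbb P(\Gamma_{j-1}\in\mathcal P)\le\mathbb P(\Gamma_j\in\mathcal P)+\pi\,\mathbb P(j\text{ is not tame}). \tag{3}$$

**Why (3) suffices.** By Lemma 3, $\Delta(R_M)\le L$ with probability at least $1-n^{-2}$. In that case each vertex has a common neighbour in $R_M$ with at most $L^2$ other vertices. So only $O(n^{r-2}L^4)$ of the $r$-sets contain two such pairs, whether disjoint or overlapping.

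Every $R_j$ lies in $R_M$, so the expected number of steps that are not tame is at most $O(n^{r-2}L^4)+Mn^{-2}=O(n^{r-2}L^4)$. Summing (3) over $j$ gives (2), with error $O(L^4\log n/n)=o(1)$.

**Proof of (3).** Write $h=h_j$ and $R=R_{j-1}$. Condition throughout on
$$Z=\bigcup_{i<j}S_i\cup\bigcup_{i>j}A_i,$$
which is independent of $(G,A_j,S_j)$.

Call a graph $X$ *critical* if $X\cup Z\notin\mathcal P$ but $X\cup Z\cup\partial h\in\mathcal P$. A critical graph $X$ is *easy* if $X\cup Z\cup\{e\}\in\mathcal P$ for some single edge $e\in\partial h$. Otherwise it is *hard*. Since $\Gamma_{j-1}=R\cup Z\cup A_j$,
$$\mathbb P(\Gamma_{j-1}\in\mathcal P)=\mathbb P(R\cup Z\in\mathcal P)+\pi\,\mathbb P(R\text{ easy})+\pi\,\mathbb P(R\text{ hard}).$$

On the other hand, each of the following three disjoint events implies $\Gamma_j\in\mathcal P$:

* $R\cup Z\in\mathcal P$;
* $R$ is easy, and $S_j$ contains an edge $e$ that witnesses this;
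* $R$ is critical, $\partial h\subseteq G$, and $S_j=\emptyset$.

Define $R^+$ as $R$ was defined, but with $G\cup\partial h$ in place of $G$. The law of $R^+$ is the law of $R$ conditioned on $\partial h\subseteq G$. Hence
$$\mathbb P(\Gamma_j\in\mathcal P)\ge\mathbb P(R\cup Z\in\mathcal P)+\pi\,\mathbb P(R\text{ easy})+(1-\pi)^kq^k\,\mathbb P(R^+\text{ critical}).$$

Now $(1-\pi)^kq^k=(1-o(\varepsilon))p^k$, whereas $\pi=(1-\varepsilon)p^k$. Comparing the last two displays, we see that (3) follows from
$$\mathbb P(R^+\text{ critical})\ge(1-o(\varepsilon))\,\mathbb P(R\text{ is hard and }j\text{ is tame}). \tag{4}$$

**Proof of (4).** Condition on which of $h_1,\dots,h_{j-1}$ are cliques of $G$. This determines $R$. Suppose that $R$ is hard and $j$ is tame. The conditioning says that $R\subseteq G$ and imposes a decreasing event on the edges outside $R$. By Harris's inequality, under this conditioning,
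$$\mathbb P(F\subseteq G)\le p^{|F|}\quad\text{for every edge set $F$ disjoint from $R$.} \tag{5}$$

For $i<j$, call $h_i$ *new* if it is a clique of $G\cup\partial h$ but not of $G$. Every new clique shares an edge with $h$, and $R^+$ is obtained from $R$ by adding the edges of the new cliques.

Put $R'=R\cup\partial h$, so that $\Delta(R')\le2L$. A new clique $h_i$ with $\partial h_i\not\subseteq R'$ satisfies $0<|\partial h_i\cap R'|<k$ and $\partial h_i\setminus R'\subseteq G$. Apply Lemma 2 to $R'$ and each vertex of $h$, and use (5). With conditional probability $1-o(\varepsilon)$ there is no such clique, and so
$$R\subseteq R^+\subseteq R\cup\partial h.$$

Assume this, and let $e\in R^+\setminus R$. Then $e\subseteq h\cap h_i$ for some new $h_i$. Choose $x\in h_i\setminus h$. The edges of $\partial h_i$ containing $x$ are not in $\partial h$, so they lie in $R$. Thus $x$ is a common neighbour in $R$ of all the vertices of $e$. By tameness, there is at most one such edge $e$.

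So $R^+$ is $R$ together with at most one edge of $\partial h$. Since $R$ is hard, $R^+$ is critical. This proves (4), and with it the proposition. ∎

## 4. From fixed density to the hitting time

**The law of a stopped process.** An edge $e\in G$ is *pivotal* if $\operatorname{cl}(G)$ covers but $\operatorname{cl}(G\setminus\{e\})$ does not. A hyperedge $h\in H$ is *pivotal* if $H$ covers but $H\setminus\{h\}$ does not. Write $\operatorname{piv}(G)$ and $\operatorname{piv}(H)$ for the numbers of pivotal elements.

Generate the graph process from independent uniform labels in $[0,1]$, so that $G(p)$ consists of the edges with label at most $p$. Let $\tau$ be the least $p$ for which $\operatorname{cl}(G(p))$ covers. Then $G^*=G(\tau)$.

We have $G^*=G$ and $\tau=p$ exactly when some pivotal edge of $G$ has label $p$, the other edges of $G$ have smaller labels, and all remaining edges have larger labels. The density of this event in $p$ is $\operatorname{piv}(G)\,\mathbb P(G(p)=G)/p$. The same reasoning applies to hypergraphs. So for any families $\mathcal A,\mathcal A'$ and any interval $W\subseteq[0,1]$,
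$$\begin{aligned}
\mathbb P(G^*\in\mathcal A,\ \tau\in W)&=\int_W\mathbb E\big[\operatorname{piv}(G(p))\,\mathbf 1_{G(p)\in\mathcal A}\big]\,\frac{dp}p,\\
\mathbb P(H^*\in\mathcal A')&=\int_0^1\mathbb E\big[\operatorname{piv}(H(\pi))\,\mathbf 1_{H(\pi)\in\mathcal A'}\big]\,\frac{d\pi}\pi.
\end{aligned} \tag{6}$$
The substitution $\pi=(1-\varepsilon)p^k$ gives $d\pi/\pi=k\,dp/p$. We therefore aim to show that $\operatorname{piv}(G)\le k\operatorname{piv}(H)$ whp under the coupling of Proposition 5.

Fix $C>0$. From now on, error terms may depend on $C$. Define $W=[p_-,p_+]$ by $Dp_\pm^k=\log n\pm C$. Then
$$\int_W\frac{dp}p=\frac1k\log\frac{\log n+C}{\log n-C}=O(1/\log n). \tag{7}$$

**Weak vertices.** Call $v$ *weak* in a hypergraph if some vertex $u\neq v$ lies in every hyperedge containing $v$. Vertices of degree $0$ or $1$ are weak, and a weak vertex stays weak when hyperedges are deleted.

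Every pivotal edge $e$ of a graph $G$ has a *witness*: a vertex $v$ that lies in some clique, and all of whose cliques contain $e$. Since $|e|\ge2$, a witness is weak in $\operatorname{cl}(G)$. Each vertex is a witness for at most $k$ edges.

For $p\in W$, the expected number of vertices of degree at most $1$ in $H(\pi)$ is
$$n(1-\pi)^D+nD\pi(1-\pi)^{D-1}\le(e^C+o(1))\log n. \tag{8}$$
The expected number of weak vertices of degree at least $2$ is at most
$$n^2\,(n^{r-2}\pi)^2\,(1-\pi)^{D-n^{r-2}}=O(\log^2n/n). \tag{9}$$
Here we choose $v$, $u$ and two hyperedges containing both, and require that no hyperedge contains $v$ without $u$.

**Lemma 6.** *Let $p\in W$, and couple $G=G(p)$ and $H=H(\pi)$ as in Proposition 5. Then whp $\partial H\subseteq G$ and $\operatorname{piv}(G)\le k\operatorname{piv}(H)$.*

*Proof.* Whp $H\subseteq\operatorname{cl}(G)$, so with probability $o(1)$ the hypergraph $H$ covers while $\operatorname{cl}(G)$ does not. By Lemma 4, the two covering probabilities differ by $o(1)$. Hence the probability that $\operatorname{cl}(G)$ covers while $H$ does not is also $o(1)$. By (9), whp every weak vertex of $H$ has degree at most $1$.

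Exclude these exceptional events, and let $e$ be a pivotal edge of $G$ with witness $v$. Then $\operatorname{cl}(G)$ covers, so $H$ covers. The vertex $v$ is weak in $H$, so it lies in exactly one hyperedge $h\in H$. This $h$ is pivotal in $H$, and it contains $e$ because it is a clique of $G$ through $v$. Thus every pivotal edge lies in a pivotal hyperedge, and each hyperedge contains $k$ edges. ∎

To integrate the error in Lemma 6, we need to truncate the weights. Put $B=ke^{2C}\log n$.

**Lemma 7.** *With probability at least $1-3e^{-C}-o(1)$, we have $\tau\in W$ and $\operatorname{piv}(G^*)\le B$.*

*Proof.* By Lemma 4,
$$\mathbb P(\tau\notin W)=\exp(-e^C)+1-\exp(-e^{-C})+o(1)\le2e^{-C}+o(1).$$
Suppose that $\tau\ge p_-$ and $\operatorname{piv}(G^*)>B$. Then $\operatorname{cl}(G^*)$ has more than $e^{2C}\log n$ weak vertices, and hence so does its subhypergraph $\operatorname{cl}(G(p_-))$. By Proposition 5, the probability of this is at most $o(1)$ plus the probability that $H((1-\varepsilon)p_-^k)$ has that many weak vertices. By (8), (9) and Markov's inequality, this is at most $e^{-C}+o(1)$. ∎

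**Proof of Theorem 1.** Let $\mathcal P$ be an increasing family of graphs. If $\partial H\subseteq G$ and $G\notin\mathcal P$, then $\partial H\notin\mathcal P$. So Lemma 6 gives, uniformly in $\mathcal P$ and $p\in W$,
$$\mathbb E\big[\operatorname{piv}(G(p))\,\mathbf 1_{G(p)\notin\mathcal P,\ \operatorname{piv}(G(p))\le B}\big]\le k\,\mathbb E\big[\operatorname{piv}(H(\pi))\,\mathbf 1_{\partial H(\pi)\notin\mathcal P}\big]+o(B).$$
Integrate over $W$ against $dp/p$. By (7), the error term contributes $o(1)$. By (6) and $k\,dp/p=d\pi/\pi$, we obtain
$$\mathbb P\big(G^*\notin\mathcal P,\ \operatorname{piv}(G^*)\le B,\ \tau\in W\big)\le\mathbb P(\partial H^*\notin\mathcal P)+o(1).$$
Together with Lemma 7, this yields
$$\mathbb P(\partial H^*\in\mathcal P)\le\mathbb P(G^*\in\mathcal P)+3e^{-C}+o(1).$$
Since $C$ was arbitrary,
$$\max_{\mathcal P\text{ increasing}}\big(\mathbb P(\partial H^*\in\mathcal P)-\mathbb P(G^*\in\mathcal P)\big)\longrightarrow0 .$$
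Strassen's theorem now couples $\partial H^*$ and $G^*$ so that whp $\partial H^*\subseteq G^*$. Sample the two full processes from their conditional laws given $\partial H^*$ and $G^*$ respectively. In the resulting coupling, whp $H^*\subseteq\operatorname{cl}(G^*)$. ∎
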